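\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{Posterior consistency and rates for hidden Markov models\\ without mixing conditions on the prior}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the posterior distribution in nonparametric hidden Markov models with finite state space when the prior charges arbitrarily slowly mixing chains. Under the conditions used for independent observations, we prove weak consistency, $L_1$ consistency and the usual concentration rate for the stationary law of consecutive observations. If the number of states equals the order of the true process, this requires no structural assumption on the prior. If the number of states is larger, the same statement is false for general priors, but true for Dirichlet rows with arbitrary parameters. The Dirichlet result extends to a prior on the number of states, and we find the exact tail condition under which it gives consistency. We deduce rates for the transition matrix and the emission densities, and treat Gaussian process priors, parametric emissions and finite alphabets.
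\end{abstract}

\section{Introduction}

A hidden Markov model (HMM) with $k$ states describes observations $(Y_t)$ through an unobserved Markov chain $(X_t)$ on $\{1,\dots,k\}$ with transition matrix $Q$. Given the chain, the observations are independent and $Y_t$ has density $f_{X_t}$. In Bayesian applications the rows of $Q$ usually receive independent Dirichlet priors, and the emission densities $f_1,\dots,f_k$ are often modelled nonparametrically.

For independent observations, the behaviour of the posterior is described by three classical results. A Kullback--Leibler support condition gives weak consistency \citep{Sc65}. An additional entropy condition gives $L_1$ consistency \citep{BSW99,GGR99}. Quantitative forms of these conditions give a rate $\epsilon_n$ \citep{GGV00}.

The known analogues for nonparametric HMMs keep the prior away from slowly mixing chains. \citet{Ve15} proves weak and $L_1$ consistency when all entries of $Q$ are at least some $\underline q>0$ under the prior. \citet{Ve15b} obtains the rate $\epsilon_n/\underline q_n$ when matrices with an entry below $\underline q_n$ have exponentially small prior mass. Neither result gives consistency for Dirichlet rows at the usual nonparametric rates. For emissions with a $p$-dimensional parameter, \citet{GR14} allow $k$ to exceed the true order and treat Dirichlet rows whose parameters have sum $\bar\alpha>k(k-1+p)$. Their rate is
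\begin{equation}\label{eq:GR}
n^{-(\bar\alpha-k(k-1+p))/(2\bar\alpha)}\log n .
\end{equation}
The refinement by \citet{vH16} also needs $\bar\alpha$ to be large. In other directions, \citet{DOR20} deduce posterior consistency from consistency of maximum likelihood estimators, when the parameter space is compact or the posterior is tight, and \citet{MR24} obtain rates for the emission densities under a cut posterior.

In this paper we determine when the three classical results hold with no mixing restriction. Theorem~\ref{th:main} in Section~\ref{sec:main} proves all three in two situations: for arbitrary priors when $k$ is the true order, and for Dirichlet rows when $k$ is too large or random. It contains the main theorem of \citet{Ve15}, and its rate has no factor $1/\underline q_n$. Theorem~\ref{th:sharp} shows that arbitrary priors cannot be allowed for any $k$ above the true order, and that our tail condition on a random $k$ cannot be weakened. Section~\ref{sec:comp} treats each component of the parameter. Examples are given in Section~\ref{sec:ex}. In particular, for a compact set of emission parameters, \eqref{eq:GR} improves to $\sqrt{\log n/n}$ for all Dirichlet parameters.

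The proofs are in Appendices~\ref{app:A} and~\ref{app:B}.

\section{Settings and main results}

\subsection{Notations}

The observations lie in a Polish space $\cY$, and $\cF$ is the set of probability densities with respect to a $\sigma$-finite measure $\lambda$. Write $[k]=\{1,\dots,k\}$, let $\Delta_k$ be the set of probability vectors on $[k]$, and let $\Theta_k=\Delta_k^k\times\cF^k$. For $\theta=(Q,f)\in\Theta_k$ and $\nu\in\Delta_k$, let $\PP^{\theta,\nu}$ be the law of the HMM with $X_1\sim\nu$. Under it, $Y_{1:l}$ has law $P_l^{\theta,\nu}$ and density $p_l^{\theta,\nu}$. Let $\mu^Q$ be a stationary law of $Q$, chosen in any measurable way when there are several. We omit $\nu$ from the notation when $\nu=\mu^Q$. A \emph{closed class} of $Q$ is a closed irreducible set of states. We write $Ph=\int h\,dP$, and $\|\cdot\|$ is the largest absolute entry of a matrix.

The prior $\pi$ is a law for $(k,\mu,\theta)$, with $\mu\in\Delta_k$ and $\theta\in\Theta_k$. It need not be a product, and $k$ may be fixed or random. The posterior $\pi(\cdot\mid Y_{1:n})$ is formed with the likelihood $p_n^{\theta,\mu}(Y_{1:n})$.

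The data are generated under $\PP^*=\PP^{\theta^*,\mu^*}$, where $\theta^*=(Q^*,f^*)\in\Theta_{k^*}$ and $\mu^*$ is the stationary law of one closed class of $Q^*$. Thus $(X_t,Y_t)$ is stationary and ergodic. Zero entries in $Q^*$ and periodicity are allowed. We write $P_l^*$ and $p_l^*$ for the true marginals and
\[
D_l(\theta)=\|p_l^\theta-p_l^*\|_{L_1(\lambda^{\otimes l})}.
\]
The \emph{order} $k_0$ is the least number of states of a stationary HMM whose observations have the true law. The assumptions below need only hold for one representation $(\mu^*,\theta^*)$ of this law.

For $\theta\in\Theta_{k^*}$ put
\[
\psi_t^\theta=\log\frac{Q^*_{X_t,X_{t+1}}f^*_{X_t}(Y_t)}{Q_{X_t,X_{t+1}}f_{X_t}(Y_t)},\qquad V(\theta)=\EE^*(\psi_1^\theta)^2,
\]
\[
K(\theta)=\EE^*\psi_1^\theta=\sum_{i:\,\mu_i^*>0}\mu^*_i\bigl\{KL(Q^*_{i\cdot},Q_{i\cdot})+KL(f_i^*,f_i)\bigr\}.
\]
Set $K=V=\infty$ when $k\ne k^*$. On $\bigcup_k\cF^k$, let $d(f,f')=\max_i\|f_i-f_i'\|_{L_1(\lambda)}$ for vectors of equal length, and $d=\infty$ otherwise. Covering numbers are denoted by $\cN(\delta,\cdot,d)$.

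\subsection{Main theorem}\label{sec:main}

The first three assumptions reduce to the classical ones when $k=1$.

\begin{itemize}[leftmargin=3em]
\item[(K)] For every $\epsilon>0$, $\pi(K(\theta)<\epsilon,\ \mu^*\ll\mu)>0$.

\item[(E)] For every $\delta>0$ there are $c>0$ and sets $\cF_n\subset\bigcup_k\cF^k$ such that, for large $n$,
\[
\pi(f\notin\cF_n)\le e^{-cn},\qquad \log\cN(\delta,\cF_n,d)\le n\delta .
\]

\item[(R)] There are constants $c,C_1,C_2>0$, sequences $0<\tilde\epsilon_n\le\epsilon_n\to0$ with $n\tilde\epsilon_n^2\to\infty$, integers $k_n$ and sets $\cF_n\subset\bigcup_{k\le k_n}\cF^k$ such that, for large $n$,
\begin{gather*}
\pi\bigl(K(\theta)\le\tilde\epsilon_n^2,\ V(\theta)\le\tilde\epsilon_n^2,\ \mu\ge c\mu^*\bigr)\ge e^{-C_1n\tilde\epsilon_n^2},\qquad
\pi(f\notin\cF_n)\le e^{-(C_1+4)n\tilde\epsilon_n^2},\\
\log\cN(\epsilon_n,\cF_n,d)+k_n^2\log(1/\epsilon_n)\le C_2n\epsilon_n^2 .
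\end{gather*}
\end{itemize}
The next assumption holds automatically when $k$ is bounded.
\begin{itemize}[leftmargin=3em]
\item[(T)] There are $c,C>0$ such that $\pi(k\ge j)\le Ce^{-cj^2}$ for all $j$.
\end{itemize}
We consider two kinds of priors.
\begin{itemize}[leftmargin=3em]
\item[(P1)] The number of states is fixed. Every matrix in the support of the law of $Q$ that has a closed class with at least $k_0$ states has no other closed class.

\item[(P2)] Given $(k,\mu,f)$, the rows of $Q$ are independent and $Q_{i\cdot}\sim\mathrm{Dir}(\alpha_{i1},\dots,\alpha_{ik})$. The matrix $\alpha$ depends only on $k$ and, for some $a>0$ not depending on $k$,
\begin{equation}\label{eq:alpha}
a\le\alpha_{ij}\le 1/a,\qquad \sum_i\Bigl|\sum_j(\alpha_{ij}-\alpha_{ji})\Bigr|\le k/a .
\end{equation}
\end{itemize}

\emph{Every prior with $k=k_0$ satisfies (P1).} So does every prior with fixed $k$ that is supported on $\{\min_{i,j}Q_{ij}\ge\underline q\}$ for some $\underline q>0$. When $k$ is bounded, \eqref{eq:alpha} holds for all positive Dirichlet parameters. When $k$ is unbounded, it holds for instance for $\alpha_{ij}=\alpha_0+\alpha_1\one_{i=j}$ with $\alpha_0>0$ and $\alpha_1\ge0$.

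\begin{theorem}\label{th:main}
Let $\pi$ satisfy (P1) or (P2), and let $l\ge1$.
\begin{enumerate}[label=\alph*)]
\item Under (K) and (T), for every bounded measurable $h$ on $\cY^l$ and every $\epsilon>0$,
\[
\pi\bigl(|P_l^\theta h-P_l^*h|>\epsilon\mid Y_{1:n}\bigr)\to0\qquad\PP^*\text{-a.s.}
\]
In particular, the posterior mass of every weak neighbourhood of $P_l^*$ tends to one almost surely.
\item Under (K), (T) and (E), for every $\epsilon>0$,
\[
\pi\bigl(D_l(\theta)>\epsilon\mid Y_{1:n}\bigr)\to0\qquad\PP^*\text{-a.s.}
\]
\item Under (R), for every sequence $M_n\to\infty$,
\[
\EE^*\pi\bigl(D_l(\theta)>M_n\epsilon_n\mid Y_{1:n}\bigr)\to0 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
In the main theorem of \citet{Ve15}, with the labels of its arXiv version, Assumptions (A1a) and (A1b) imply (K), Assumption (A2) implies (E), and the support restriction implies (P1). That theorem is therefore a special case of a) and b), and its Assumptions (A1c)--(A1e) can be dropped. Unlike (A1b), Assumption (K) compares $f_j$ with $f_j^*$ only under $f_j^*$.
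\end{remark}

It is natural to ask whether (K) alone gives weak consistency, as it does for independent data. It does not.

\begin{theorem}\label{th:sharp}
\leavevmode
\begin{enumerate}[label=\alph*)]
\item Suppose that $\cF$ has more than one element. For every true law and every fixed $k>k_0$, there are a prior satisfying (K), (E) and (R) and a weak neighbourhood $U$ of $P_1^*$ such that
\[
\pi(P_1^\theta\in U\mid Y_{1:n})\to0\qquad\PP^*\text{-a.s.}
\]
The prior is a product, $\mu$ is the uniform vector, and $Q$ has a positive Lebesgue density.
\item Let $\omega$ be any law for $k$ that violates (T), and let $\alpha_0>0$. On $\cY=\{0,1\}$ there are a true law and a prior with $k\sim\omega$, satisfying (K) and (P2) with $\alpha_{ij}=\alpha_0$, for which the posterior of $P_1^\theta$ is not weakly consistent.
\end{enumerate}
\end{theorem}

Thus, for fixed $k\ge k_0$, Assumption (K) implies weak consistency for all priors if and only if $k=k_0$. For Dirichlet rows as in (P2) and a given law of $k$, it does so for all true laws and emission priors if and only if (T) holds.

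The proof of Theorem~\ref{th:main} uses the joint posterior of the parameter and the hidden path. Martingale inequalities that involve no mixing show that $P_l^{\theta,\hat\nu}$ is close to $P_l^*$, where $\hat\nu$ is the occupation measure of the path. The difficulty is to replace $\hat\nu$ by $\mu^Q$. Under (P1) this follows from the ergodicity of the true process. Under (P2) it uses the following lemma, which shows that $\mu^Q$ is close to a reweighting of $\hat\nu$ by weights that vary little along the path. For a matrix $N$ we write $N(A,A')=\sum_{i\in A,j\in A'}N_{ij}$ and $N_i=\sum_jN_{ij}$.

\begin{lemma}\label{lem:dir}
For all $a,\eta>0$ there is a constant $B$ with the following property. Let $k,n\ge1$, let $\alpha$ satisfy \eqref{eq:alpha}, and let $N_{ij}=\#\{t\le n:x_t=i,\ x_{t+1}=j\}$ for an arbitrary path $x_{1:n+1}$ in $[k]$. Let $Q$ have independent rows $Q_{i\cdot}\sim\mathrm{Dir}(\alpha_{i\cdot}+N_{i\cdot})$. With probability at least $1-\eta$, there is $r\in[1/B,1]^k$ such that, with $A_u=\{i:r_i>u\}$,
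\[
\sum_i\Bigl|\mu_i^Q-\frac{r_iN_i}{\sum_jr_jN_j}\Bigr|\le B\Bigl(\frac{k^2}n+\sqrt{\frac kn}\Bigr),
\qquad
\int_0^1\sqrt{N(A_u,A_u^c)}\,du\le Bk .
\]
\end{lemma}

Several tools come from earlier work. The comparison of observed and complete likelihoods in Lemma~\ref{lem:Z}, which leads to the divergence $K$, follows \citet{DOR20}. Martingale bounds for transition counts are used by \citet{WK19}, and the passage from finitely many sets to the $L_1$ norm follows \citet{Ya85}. The importance of Dirichlet parameters with equal row and column sums is known from random walks in Dirichlet environment \citep{ST11}. Inequality \eqref{eq:foster} below is a nonreversible form of Foster's theorem; see \citet{Te99}.

\begin{remark}
The stationary likelihood, $\mu=\mu^Q$, is allowed under (P1) but is not covered by (P2). We do not treat priors with infinitely many states.
\end{remark}

\subsection{Consistency and rates for each component of the parameter}\label{sec:comp}

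Under the identifiability conditions of \citet{GCR16}, neither (P1) nor (P2) has to be assumed. For a permutation $\sigma$ of $[k]$, put $(\sigma Q)_{ij}=Q_{\sigma(i)\sigma(j)}$ and $(\sigma f)_i=f_{\sigma(i)}$. Let
\[
\bar d(\theta,\theta^*)=\min_\sigma\bigl\{\|\sigma Q-Q^*\|+d(\sigma f,f^*)\bigr\}.
\]

\begin{theorem}\label{th:comp}
Suppose that $Q^*$ is irreducible and invertible and that $f_1^*,\dots,f_{k^*}^*$ are linearly independent. Let $\pi$ be any prior with $k=k^*$.
\begin{enumerate}[label=\alph*)]
\item Under (K), the posterior is almost surely consistent, up to a permutation of the states, for $Q$ and for the emission laws in the weak topology.
\item Under (K) and (E), $\pi(\bar d(\theta,\theta^*)>\epsilon\mid Y_{1:n})\to0$ almost surely for every $\epsilon>0$.
\item Under (R), $\EE^*\pi(\bar d(\theta,\theta^*)>M_n\epsilon_n\mid Y_{1:n})\to0$ for every $M_n\to\infty$.
\end{enumerate}
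\end{theorem}

Part a) is obtained by \citet{Ve15} for truncated priors under an entropy condition. Parts b) and c) use an inversion inequality close to that of \citet{MR24}. We prove it by the simultaneous diagonalization familiar from spectral methods \citep{HKZ12}.

\section{Examples of priors}\label{sec:ex}

In this section $\mu$ is the uniform vector on $[k]$ and the rows of $Q$ satisfy (P2). Given $k$, the densities $f_1,\dots,f_k$ are independent with common law $\pi_g$. In Sections~\ref{sec:np} and~\ref{sec:par}, $f_1^*,\dots,f_{k_0}^*$ are the emission densities of a representation with $k_0$ states.

\subsection{Independent nonparametric emission densities}\label{sec:np}

The assumptions reduce to conditions on $\pi_g$ from density estimation.

\begin{proposition}\label{prop:iid}
Let $k\ge k_0$ be fixed, with arbitrary positive Dirichlet parameters.
\begin{enumerate}[label=\alph*)]
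\item If each $f_i^*$ is in the Kullback--Leibler support of $\pi_g$, then (K) holds.
\item If $\pi_g$ satisfies (E) as a prior with one state, then (E) holds.
\item Let $\tilde\epsilon_n\le\epsilon_n\to0$ with $n\tilde\epsilon_n^2\ge\log n$. Suppose that for some $C$ and each $i\le k_0$,
\[
\pi_g\Bigl(g:\ KL(f_i^*,g)\le\tilde\epsilon_n^2,\ \int f_i^*\log^2(f_i^*/g)\,d\lambda\le\tilde\epsilon_n^2\Bigr)\ge e^{-Cn\tilde\epsilon_n^2}.
\]
Suppose also that for every $L>0$ there are sets $\mathcal S_n\subset\cF$ with $\pi_g(\mathcal S_n^c)\le e^{-Ln\tilde\epsilon_n^2}$ and $\log\cN(\epsilon_n,\mathcal S_n,d)=O(n\epsilon_n^2)$. Then (R) holds with constant multiples of $\tilde\epsilon_n$ and $\epsilon_n$.
\end{enumerate}
\end{proposition}

For example, let $\cY=[0,1]$ and let $\pi_g$ be the law of $e^W/\int e^W$, where $W$ is the modified Riemann--Liouville process of regularity $s$ of \citet{VZ08}. If every $\log f_i^*$ is $s$-H\"older, Sections 2--4 of that paper verify the conditions of c) with $\tilde\epsilon_n\asymp\epsilon_n\asymp n^{-s/(2s+1)}$. This is the minimax rate of density estimation, with no logarithmic loss. It holds for $D_l$ for every $k\ge k_0$, and for each emission density in the setting of Theorem~\ref{th:comp}.

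\subsection{Parametric emissions and unknown order}\label{sec:par}

Let $\pi_g$ be the law of $g_\gamma$, where $\gamma$ has a density bounded away from zero on a compact set $\Gamma\subset\mathbb R^p$. Suppose that $\gamma\mapsto g_\gamma$ is Lipschitz in $L_1$ and that $f_i^*=g_{\gamma_i^*}$ with $\gamma_i^*$ interior to $\Gamma$. Suppose also that $KL(f_i^*,g_\gamma)$ and $\int f_i^*\log^2(f_i^*/g_\gamma)\,d\lambda$ are $O(|\gamma-\gamma_i^*|)$ near $\gamma_i^*$.

\begin{proposition}\label{prop:par}
Assume $\pi(k\ge k_0)>0$. If $k$ is bounded, (R) holds with $\epsilon_n\asymp\sqrt{\log n/n}$. If $\pi(k\ge j)\le Ce^{-cj}$, as for Poisson and geometric priors, it holds with $\epsilon_n\asymp(\log n)^{3/2}/\sqrt n$.
\end{proposition}

We do not claim that these logarithmic factors are optimal.

\subsection{Finite alphabets}

For finite $\cY$, the true process need not be an HMM.

\begin{proposition}\label{prop:erg}
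Let $\cY$ be finite and let $\pi_g$ be uniform on the simplex. Suppose that the law of $k$ has unbounded support and satisfies (T). Then the conclusion of Theorem~\ref{th:main}~b) holds for every $l$ and every stationary ergodic process $(Y_t)$.
\end{proposition}

\appendix

\section{Proofs of key results}\label{app:A}

The letter $C$ denotes constants that may change from line to line.

\subsection*{Proof of Lemma~\ref{lem:dir}}

The case $k=1$ is trivial, so let $k\ge2$. In this proof $C$ depends only on $a$. Put $w=\alpha+N$ and write $Q_{ij}=W_{ij}/W_i$ with independent $W_{ij}\sim\Gamma(w_{ij},1)$. Let $r_i$ be proportional to $\mu_i^Q/W_i$, with $\max_ir_i=1$, and let $R=1/\min_ir_i$. Then
\begin{equation}\label{eq:r}
\mu_i^Q=\frac{r_iW_i}{\sum_jr_jW_j},\qquad \sum_ir_iW_{ij}=r_jW_j .
\end{equation}
Let $\phi(x)=x-1-\log x\ge0$. By \eqref{eq:r}, $\sum_{i,j}W_{ij}r_i/r_j=\sum_{i,j}W_{ij}$, so
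\begin{equation}\label{eq:energy}
\cE:=\sum_{i,j}W_{ij}\,\phi(r_i/r_j)=\sum_{i,j}W_{ij}\log(r_j/r_i).
\end{equation}
Equation \eqref{eq:r} also gives $W_{ij}/W_j\le r_j/r_i\le W_i/W_{ji}$. Hence the logarithms are square integrable and $\EE\cE<\infty$.

\medskip\noindent\emph{Step 1: the mean of $\cE$.}
The matrix $c_{xy}=r_xW_{xy}$ has equal row and column sums at each state. Fix $i\ne j$, and let $v_x$ be the probability that the chain $Q$ started at $x$ hits $j$ before $i$. Then $v_i=0$, $v_j=1$, and $v$ is harmonic elsewhere. It does not depend on rows $i$ and $j$ of $W$.

In the identity $\sum_{x,y}c_{xy}(v_y-v_x)=0$, only the rows $x=i$ and $x=j$ contribute. Therefore
\begin{equation}\label{eq:cap}
\kappa_{ij}:=r_i\sum_yW_{iy}v_y=r_j\sum_yW_{jy}(1-v_y).
\end{equation}
For the same reasons,
\[
\tfrac12\sum_{x,y}c_{xy}(v_x-v_y)^2=\sum_{x,y}c_{xy}v_x(v_x-v_y)=\kappa_{ij}.
\]
Consider the electrical network with conductances $\bar c_{xy}=(c_{xy}+c_{yx})/2$ and effective resistances $R^{\rm eff}_{ij}$. Dirichlet's principle states that $1/R^{\rm eff}_{ij}$ is the minimum of $\sum_{x<y}\bar c_{xy}(u_x-u_y)^2$ over functions with $u_i=0$ and $u_j=1$. So $\kappa_{ij}\ge1/R^{\rm eff}_{ij}$. Foster's theorem states that $\sum_{i<j}\bar c_{ij}R^{\rm eff}_{ij}=k-1$; see \citet{LP16} for both results. It follows that
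\begin{equation}\label{eq:foster}
\sum_{i\ne j}c_{ij}/\kappa_{ij}\le2(k-1).
\end{equation}

By \eqref{eq:cap}, $r_j/r_i=(W_{ij}+b)/b'$, where $b=\sum_{y\ne j}W_{iy}v_y\ge0$ and $b'=\sum_yW_{jy}(1-v_y)$. The pair $(b,b')$ is independent of $W_{ij}$. Integration by parts in the gamma density, conditionally on $(b,b')$, gives
\[
\EE\bigl[(W_{ij}-w_{ij})\log(r_j/r_i)\bigr]=\EE\frac{W_{ij}}{W_{ij}+b}=\EE\frac{c_{ij}}{\kappa_{ij}} .
\]
The row and column sums of $N$ differ only at the two ends of the path, and by at most one. With \eqref{eq:alpha}, this gives
\[
\sum_{i,j}w_{ij}\log(r_j/r_i)=\sum_j\log r_j\sum_i(w_{ij}-w_{ji})\le(2+k/a)\log R .
\]
Combining these bounds with \eqref{eq:energy} and \eqref{eq:foster}, we obtain
\begin{equation}\label{eq:meanE}
\EE\cE/k\le2+C\,\EE\log R .
\end{equation}

\noindent\emph{Step 2: a bound on $R$.}
Let $\rho$ be the minimum of $W(A,A')/w(A,A')$ over $A,A'\subset[k]$ with $|A||A'|\ge k/2$. Each such $W(A,A')$ is a gamma variable with shape $s=w(A,A')\ge ak/2$. For $x\le1/e$, Chernoff's bound gives $\PP(W(A,A')\le xs)\le(ex)^s$. A union bound gives $\PP(\rho\le x)\le\{4(ex)^{a/2}\}^k$, and hence
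\begin{equation}\label{eq:rho}
\PP(\rho\le x)\le4(ex)^{a/2}\qquad\text{for all }x>0 .
\end{equation}

Let $\tau$ be a median of $r_1,\dots,r_k$. Keeping in $\cE$ only the edges from a maximizer of $r$ to $\{j:r_j\le\tau\}$ gives $\cE\ge\rho(ak/2)\phi(1/\tau)$. Keeping only those from $\{i:r_i\ge\tau\}$ to a minimizer gives $\cE\ge\rho(ak/2)\phi(\tau R)$. One of $1/\tau$ and $\tau R$ is at least $\sqrt R$, and $\phi(x)\ge x/2-1$. Thus
\begin{equation}\label{eq:R}
\sqrt R\le2+\frac{4\cE}{ak\rho}\le C(1+\cE/k)(1+1/\rho).
\end{equation}
By \eqref{eq:rho} and Jensen's inequality, $\EE\log R\le C+2\log(1+\EE\cE/k)$. Since $\EE\cE$ is finite, \eqref{eq:meanE} now forces $\EE\cE/k\le C$. In view of \eqref{eq:rho} and \eqref{eq:R},
\begin{equation}\label{eq:tight}
\cE/k,\ 1/\rho\text{ and }R\text{ are bounded in probability, uniformly in }k,\ n,\ \alpha\text{ and the path.}
\end{equation}

\noindent\emph{Step 3: conclusion.}
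Normalizing the vectors $(r_iW_i)$ and $(r_iN_i)$ gives
\[
\sum_i\Bigl|\mu_i^Q-\frac{r_iN_i}{\sum_jr_jN_j}\Bigr|\le\frac{2\sum_ir_i|W_i-N_i|}{\sum_jr_jN_j}\le\frac{2R}n\sum_i|W_i-N_i| .
\]
The last sum has mean at most $k^2/a+\sum_i\sqrt{w_i}\le C(k^2+\sqrt{kn})$. Markov's inequality and \eqref{eq:tight} give the first bound of the lemma.

For the second, label the states so that $r_1\ge\dots\ge r_k$. For $x\ge1$,
\[
\phi(x)\ge\int_1^x(1-1/t)t^{-2}\,dt=\tfrac12(1-1/x)^2 .
\]
So $(r_i-r_j)^2\le2\phi(r_i/r_j)$ for $i<j$. As $s(k-s)\ge k/2$ for $1\le s<k$,
\[
\sum_{s<k}(r_s-r_{s+1})^2N([s],[s]^c)\le\frac1\rho\sum_{s<k}(r_s-r_{s+1})^2W([s],[s]^c)\le\frac1\rho\sum_{i<j}W_{ij}(r_i-r_j)^2\le\frac{2\cE}\rho .
\]
The integral in the lemma equals $\sum_{s<k}(r_s-r_{s+1})\sqrt{N([s],[s]^c)}$. By the Cauchy--Schwarz inequality it is at most $\sqrt{2k\cE/\rho}$, and \eqref{eq:tight} completes the proof. \qed

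\subsection*{Three preliminary lemmas}

Let $\mathcal A_t=\sigma(X_{1:t},Y_{1:t-1})$.

\begin{lemma}\label{lem:az}
Let $\zeta_t\in[0,1]$ be $\mathcal A_{t+l}$-measurable. Under any probability measure,
\[
\PP\Bigl(\Bigl|\sum_{t\le m}\bigl(\zeta_t-\EE[\zeta_t\mid\mathcal A_t]\bigr)\Bigr|>x\Bigr)\le2e^{-2x^2/(lm)} .
\]
\end{lemma}

\begin{proof}
Split the sum $S$ into $l$ martingales $S_1,\dots,S_l$ according to $t$ modulo $l$. If $S_j$ has $m_j$ terms, Hoeffding's lemma gives $\EE e^{sS_j}\le e^{s^2m_j/8}$. H\"older's inequality then gives $\EE e^{sS}\le e^{ls^2m/8}$, and Chernoff's bound applies.
\end{proof}

On the support of $\mu^*$ the matrix $Q^*$ is irreducible. So for every function $g$ on this support, the Poisson equation $u-Q^*u=g-\mu^*g$ has a solution with $\|u\|_\infty\le C\|g\|_\infty$. For any $\zeta_t$,
\begin{equation}\label{eq:poisson}
\zeta_t-\mu^*g=[\zeta_t-g(X_t)]+[u(X_{t+1})-Q^*u(X_t)]+[u(X_t)-u(X_{t+1})].
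\end{equation}

Put $Z_n=\int p_n^{\theta,\mu}(Y_{1:n})/p_n^*(Y_{1:n})\,d\pi$. We extend the posterior to $(k,\mu,\theta,X_{1:n+1})$ by drawing the path from $\PP^{\theta,\mu}(\cdot\mid Y_{1:n})$. Fubini's theorem gives, for every event $\mathcal B$ depending on these variables and $Y_{1:n}$,
\begin{equation}\label{eq:fubini}
\EE^*\bigl[Z_n\,\pi(\mathcal B\mid Y_{1:n})\bigr]\le\int\PP^{\theta,\mu}(\mathcal B)\,d\pi .
\end{equation}

\begin{lemma}\label{lem:Z}
Under (K), $e^{\epsilon n}Z_n\to\infty$ almost surely for every $\epsilon>0$. Under (R), $\PP^*(Z_n\ge e^{-(C_1+3)n\tilde\epsilon_n^2})\to1$.
\end{lemma}

\begin{proof}
Using the true hidden chain, define
\[
\tilde Z_n=\int_{\{k=k^*\}}\frac{\mu_{X_1}}{\mu^*_{X_1}}\exp\Bigl(-\sum_{t\le n}\psi_t^\theta\Bigr)d\pi .
\]
Summing over the paths with positive true conditional probability gives $\EE^*[\tilde Z_n\mid Y_{1:n}]\le Z_n$. Hence
\begin{equation}\label{eq:ZZ}
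\PP^*(\tilde Z_n>sZ_n)\le1/s\qquad(s>0).
\end{equation}
If $K(\theta)<\infty$, then $n^{-1}\sum_{t\le n}\psi_t^\theta\to K(\theta)$ almost surely. Under (K), Fubini's theorem and Fatou's lemma therefore give $e^{\epsilon n}\tilde Z_n\to\infty$ almost surely for every $\epsilon>0$. The first claim follows from \eqref{eq:ZZ} with $s=n^2$ and the Borel--Cantelli lemma.

Under (R), let $\bar\psi_t$ be the mean of $\psi_t^\theta$ under $\pi$ conditioned on the first set in (R). Jensen's inequality gives
\[
\tilde Z_n\ge c\exp\Bigl(-C_1n\tilde\epsilon_n^2-\sum_{t\le n}\bar\psi_t\Bigr),\qquad \EE^*\bar\psi_t\le\tilde\epsilon_n^2,\qquad\EE^*\bar\psi_t^2\le\tilde\epsilon_n^2 .
\]
Apply \eqref{eq:poisson} with $\zeta_t=\bar\psi_t$ and $g(i)=\EE^*[\bar\psi_1\mid X_1=i]$, which satisfies $\|g\|_\infty\le C\tilde\epsilon_n$. The first two brackets are martingale differences and the third telescopes. Thus $\sum_{t\le n}\bar\psi_t$ has variance at most $Cn\tilde\epsilon_n^2$, and it is at most $\frac32n\tilde\epsilon_n^2$ with probability tending to one. Now take $s=e^{n\tilde\epsilon_n^2}$ in \eqref{eq:ZZ}.
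\end{proof}

\begin{lemma}\label{lem:P1}
Assume (P1). There are an integer $l_0$, a finite family $\mathcal G$ of functions $\cY^{l_0}\to[0,1]$ and a constant $C_0$ with the following property. If $Q$ is in the support of its prior law, $\theta=(Q,f)$, $\nu\in\Delta_k$ and $\max_{h\in\mathcal G}|P_{l_0}^{\theta,\nu}h-P_{l_0}^*h|\le1/C_0$, then
\[
\|\nu-\mu^Q\|_1\le C_0\|\nu Q-\nu\|_1 .
\]
\end{lemma}

\begin{proof}
Choose a sequence of continuous $[0,1]$-valued functions, each of finitely many coordinates, that determines weak convergence on every $\cY^l$. Suppose that for each $n$ the claim fails for $C_0=n$ and the first $n$ functions. We obtain $\theta_n=(Q_n,f_n)$ and $\nu_n$ such that $P_l^{\theta_n,\nu_n}\to P_l^*$ weakly for every $l$ and
\begin{equation}\label{eq:contra}
\|\nu_n-\mu^{Q_n}\|_1>n\|\nu_nQ_n-\nu_n\|_1 .
\end{equation}
Along a subsequence, $Q_n\to Q$ and $\nu_n\to\nu$. The matrix $Q$ is in the support, and $\nu Q=\nu$.

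If $\nu_i>0$, the bound $\nu_{n,i}f_{n,i}\lambda\le P_1^{\theta_n,\nu_n}$ shows that $(f_{n,i}\lambda)_n$ is tight. Along a further subsequence it converges weakly to a law $F_i\le P_1^*/\nu_i$, which has a density. Paths that leave the support of $\nu$ have vanishing probability. So the stationary HMM $(\nu,Q,F)$ on this support has marginals $P_l^*$ for every $l$.

This HMM is a mixture of stationary HMMs on closed classes of $Q$. The true law is ergodic, hence extremal among stationary laws, so the observations of each component have the true law. Thus $Q$ has a closed class with at least $k_0$ states, and by (P1) it has no other. Consequently $x\mapsto x(Q-I)$ is injective on $\{x:\sum_ix_i=0\}$. On this space we then have $\|x\|_1\le C\|x(Q_n-I)\|_1$ for large $n$. Taking $x=\nu_n-\mu^{Q_n}$ contradicts \eqref{eq:contra}.
\end{proof}

\subsection*{A finite sample bound}

\begin{proposition}\label{prop:key}
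Assume (P1) or (P2), and let $l\ge1$ and $\eta>0$. There is a constant $M$ with the following property. Let $n\ge1$, $\delta\in(0,1)$ and $\Lambda=\log(e/\delta)$. Let $\cH$ be a family of at most $e^{n\delta^2}$ measurable functions $\cY^l\to[0,1]$. Then there are an event $G\in\sigma(Y_{1:n})$ and a random variable $\Xi\ge0$ with
\[
\PP^*(G^c)\le Me^{-n\delta^2},\qquad\EE^*\Xi\le Me^{-n\delta^2},
\]
such that, on $G\cap\{Z_n>0\}$,
\[
\pi\Bigl(k^2\Lambda\le n\delta^2,\ \max_{h\in\cH}|P_l^\theta h-P_l^*h|>M\delta\Bigm|Y_{1:n}\Bigr)\le\eta+\Xi/Z_n .
\]
\end{proposition}

\begin{proof}
The event in the last display is empty if $n\delta^2<1$ or $M\delta\ge1$. We may therefore assume that $n\delta^2\ge1$ and that $\delta$ is smaller than any given constant. Under (P1), we enlarge $l$ so that $l\ge l_0$, and add to $\cH$ the family $\mathcal G$ of Lemma~\ref{lem:P1}. In both cases we may assume $n\ge2l$ and $|\cH|\le Ce^{n\delta^2}$. Put $m=n-l+1$ and $h_t=h(Y_{t:t+l-1})$. Constants do not depend on $n$, $\delta$ or $\cH$.

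\medskip\noindent\emph{Step 1: the data.}
For $I\subset[m]$, let $J(I)$ be the number of maximal intervals of $I$. Fix $I$ and $h$, and sum \eqref{eq:poisson} over $t\in I$, with $\zeta_t=h_t$ and $g(i)=\EE^*[h_1\mid X_1=i]$. The third bracket contributes at most $CJ(I)$. Lemma~\ref{lem:az} applies to the first two, after rescaling $u$. Hence
\[
\PP^*\Bigl(\Bigl|\sum_{t\in I}(h_t-P_l^*h)\Bigr|>C\bigl(J(I)+\sqrt{nx}\bigr)\Bigr)\le4e^{-x}.
\]
Take $x=4n\delta^2+4J(I)\log(1/\delta)$. We have $J(I)\le\sqrt{nJ(I)}$ and
\[
\sum_{I\subset[m]}\delta^{4J(I)}=\sum_{j\ge0}\binom{m+1}{2j}\delta^{4j}\le(1+\delta^2)^{m+1}\le e^{2n\delta^2}.
\]
By a union bound, the following event $G$ satisfies $\PP^*(G^c)\le Ce^{-n\delta^2}$:
\begin{equation}\label{eq:G}
\Bigl|\sum_{t\in I}(h_t-P_l^*h)\Bigr|\le C\bigl(n\delta+\sqrt{n\Lambda J(I)}\bigr)\qquad\text{for all }h\in\cH,\ I\subset[m].
\end{equation}

\noindent\emph{Step 2: the posterior path.}
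From now on $X$ is the path in the extended posterior. Let $g_h(i)=\EE^{\theta}[h_1\mid X_1=i]$, computed for the chain started at $i$. Then $P_l^{\theta,\nu}h=\sum_i\nu_ig_h(i)$ for every $\nu$. Let $\mathcal B$ be the event that $k\le n\delta^2$ and that one of the inequalities
\begin{align}
\Bigl|\sum_{t\le m}\one_A(X_t)\bigl(h_t-g_h(X_t)\bigr)\Bigr|&\le\sqrt{2l}\,n\delta,\label{eq:m1}\\
\Bigl|\sum_{t\le m}\bigl(\one_A(X_{t+1})-Q\one_A(X_t)\bigr)\Bigr|&\le\sqrt{2l}\,n\delta\label{eq:m2}
\end{align}
fails for some $A\subset[k]$ and $h\in\cH$. By Lemma~\ref{lem:az}, each inequality fails with $\PP^{\theta,\mu}$-probability at most $2e^{-4n\delta^2}$, whatever $(\mu,\theta)$ is. When $k\le n\delta^2$ there are at most $Ce^{2n\delta^2}$ inequalities. By \eqref{eq:fubini}, $\Xi=Z_n\pi(\mathcal B\mid Y_{1:n})$ satisfies $\EE^*\Xi\le Ce^{-2n\delta^2}$.

In the remaining steps we work on $G\cap\mathcal B^c\cap\{k^2\Lambda\le n\delta^2\}$. On this event \eqref{eq:G}--\eqref{eq:m2} hold and $k\sqrt{n\Lambda}\le n\delta$.

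\medskip\noindent\emph{Step 3: the case (P1).}
Let $\hat\nu$ be the empirical law of $X_1,\dots,X_m$. Taking $I=[m]$ in \eqref{eq:G} and $A=[k]$ in \eqref{eq:m1} gives $|P_l^{\theta,\hat\nu}h-P_l^*h|\le C\delta$ for all $h\in\cH$. By \eqref{eq:m2}, $\|\hat\nu Q-\hat\nu\|_1\le C\delta$. Since $\mathcal G\subset\cH$ and $\delta$ is small, Lemma~\ref{lem:P1} gives $\|\hat\nu-\mu^Q\|_1\le C\delta$. Thus $|P_l^\theta h-P_l^*h|\le C\delta$ for all $h\in\cH$, which proves the claim.

\medskip\noindent\emph{Step 4: the case (P2).}
Let $N$ be the matrix of transition counts of $X_{1:n+1}$. For $A\subset[k]$, the set $I=\{t\le m:X_t\in A\}$ satisfies $J(I)\le1+N(A,A^c)$. Combine \eqref{eq:G} and \eqref{eq:m1}, and bound the terms with $m<t\le n$ by one each. This gives
\begin{equation}\label{eq:cut}
\Bigl|\sum_{i\in A}N_i\bigl(g_h(i)-P_l^*h\bigr)\Bigr|\le C\bigl(n\delta+\sqrt{n\Lambda N(A,A^c)}\bigr)\qquad(A\subset[k],\ h\in\cH).
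\end{equation}

Under the extended posterior, given $(k,\mu,f,X_{1:n+1})$, the rows of $Q$ are independent with laws $\mathrm{Dir}(\alpha_{i\cdot}+N_{i\cdot})$. So the conclusion of Lemma~\ref{lem:dir} holds outside an event of posterior probability at most $\eta$. When it holds, apply \eqref{eq:cut} to $A=A_u$ and integrate over $u\in[0,1]$:
\[
\Bigl|\sum_ir_iN_i\bigl(g_h(i)-P_l^*h\bigr)\Bigr|\le C\bigl(n\delta+Bk\sqrt{n\Lambda}\bigr)\le C(1+B)n\delta .
\]
Divide by $\sum_jr_jN_j\ge n/B$. The first bound of Lemma~\ref{lem:dir} is at most $2B\delta$, so
\[
|P_l^\theta h-P_l^*h|\le\{CB(1+B)+2B\}\,\delta\qquad\text{for all }h\in\cH .
\]
The excluded events have total posterior probability at most $\eta+\Xi/Z_n$.
\end{proof}

\subsection*{Proof of Theorem~\ref{th:main}}

Under (K), Markov's inequality, the Borel--Cantelli lemma and Lemma~\ref{lem:Z} show that $\Xi_n/Z_n\to0$ almost surely whenever $\Xi_n\ge0$ and $\EE^*\Xi_n$ decays exponentially. By \eqref{eq:fubini}, sets of exponentially small prior mass therefore have posterior mass tending to zero almost surely. Fix $\eta>0$, and let $M$ be given by Proposition~\ref{prop:key}.

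\medskip\noindent\emph{Part a).}
We may assume $0\le h\le1$. Apply the proposition with $\cH=\{h\}$ and a fixed $\delta$ such that $M\delta\le\epsilon$. By (T), the set $\{k^2\Lambda>n\delta^2\}$ has exponentially small prior mass. Almost surely, $G$ occurs for all large $n$. So the upper limit of the posterior probability in a) is almost surely at most $\eta$, and $\eta$ is arbitrary.

\medskip\noindent\emph{Parts b) and c).}
Suppose that $\delta<1/2$ and $\log\cN(\delta,\cF_n,d)\le n\delta^2$. Let
\[
S_n=\{\theta:f\in\cF_n,\ k^2\log(e/\delta)\le n\delta^2\}.
\]
Changing one factor at a time in the density gives
\[
\|p_l^{\theta,\nu}-p_l^{\theta',\nu'}\|_1\le\|\nu-\nu'\|_1+(l-1)\max_i\|Q_{i\cdot}-Q'_{i\cdot}\|_1+l\,d(f,f').
\]
The simplex $\Delta_k$ has a $\delta$-net in $\ell_1$ with at most $(3/\delta)^k$ points, and $k(k+1)\log(3/\delta)\le3n\delta^2$ on $S_n$. So there are at most $e^{4n\delta^2}$ probability densities $q$ such that each $p_l^\theta$ with $\theta\in S_n$ is within $2l\delta$ of one of them. Let $\cH$ consist of the corresponding indicators $h_q=\one\{q>p_l^*\}$. Since $\|q-p_l^*\|_1=2\int h_q(q-p_l^*)$,
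\[
D_l(\theta)\le2\max_{h\in\cH}|P_l^\theta h-P_l^*h|+4l\delta\qquad(\theta\in S_n).
\]
Apply Proposition~\ref{prop:key} with $2\delta$ in place of $\delta$. Outside an event of probability at most $Me^{-4n\delta^2}$, and when $Z_n>0$,
\begin{equation}\label{eq:final}
\pi\bigl(D_l(\theta)>4(M+l)\delta\mid Y_{1:n}\bigr)\le\eta+\Xi/Z_n+\pi(S_n^c\mid Y_{1:n}),\qquad\EE^*\Xi\le Me^{-4n\delta^2}.
\end{equation}

For b), fix $\delta$ with $4(M+l)\delta\le\epsilon$, and take $\cF_n$ from (E) applied with $\delta^2$. By (E) and (T), $\pi(S_n^c)$ is exponentially small. We conclude as in a).

For c), take $\delta=L\epsilon_n$ with $L\ge e$ and $L^2\ge\max(C_2,C_1+4)$. By (R), for large $n$ the entropy bound holds and $S_n=\{f\in\cF_n\}$. Lemma~\ref{lem:Z} and \eqref{eq:fubini} show that the last two terms in the first inequality of \eqref{eq:final} tend to zero in probability. Since eventually $M_n\ge4(M+l)L$, the upper limit of the expectation in c) is at most $\eta$. \qed

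\subsection*{Proof of Theorem~\ref{th:sharp}}

\noindent\emph{Part a).}
Take a stationary representation $(\mu^0,Q^0,f^0)$ with $k_0$ states. It is irreducible, by the extremality argument in Lemma~\ref{lem:P1}. Choose a density $g\ne p_1^*$ and a continuous $h:\cY\to[0,1]$ with $\beta=|\int hg\,d\lambda-P_1^*h|>0$. Let $U=\{P:|Ph-P_1^*h|<\beta/2\}$. We use the representation
\[
Q^*=\diag(Q^0,I),\qquad f^*=(f^0,g,\dots,g),\qquad\mu^*=(\mu^0,0).
\]
Under the prior, $f=f^*$ and $\mu$ is uniform. It remains to choose the law of $Q$.

For $j\ge1$, let $O_j$ be the set of positive transition matrices with $Q>\frac j{j+1}Q^*$ entrywise and $\mu^Q([k_0])<\beta/2$. This set is open. To see that it is nonempty, mix the first $k_0$ rows of $Q^*$ with the uniform vector in a small proportion $s$, and the other rows in a proportion $s'$. Stationarity gives $\mu^Q([k_0])s(k-k_0)=\mu^Q([k_0]^c)s'k_0$, so it suffices to take $s'/s$ small. For $Q\in O_j$ we have $P_1^\theta\notin U$. Moreover, for $j\ge n$,
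\begin{equation}\label{eq:bad}
p_n^{\theta,\mu}\ge\frac1k\Bigl(\frac j{j+1}\Bigr)^{n-1}p_n^*\ge\frac{p_n^*}{ek}.
\end{equation}

Let $\pi_j$ be uniform on $O_j$, let $\pi_0$ be uniform on $\Delta_k^k$, and let $Z_n^0$ be the value of $Z_n$ when $Q\sim\pi_0$. On positive matrices, $Q\mapsto P_1^\theta h-P_1^*h$ is a rational function that is not identically zero. It is thus nonzero $\pi_0$-almost everywhere. The event $\{n^{-1}\sum_{t\le n}h(Y_t)\to P_1^*h\}$ then has probability one under $\PP^*$ and zero under $\int\PP^{\theta,\mu}d\pi_0$. The two laws of the observations are singular, so their likelihood ratio $Z_n^0$ tends to zero $\PP^*$-almost surely.

Choose integers $n_1<n_2<\cdots$ with $\PP^*(\sup_{n\ge n_s}Z_n^0>4^{-s})\le2^{-s}$. Put $b_n=2^{-s}$ for $n_s\le n<n_{s+1}$, and $b_n=1/2$ for $n<n_1$. Then $Z_n^0/b_n\to0$ almost surely. Give $Q$ the law
\[
\tfrac12\pi_0+\sum_{j\ge1}(b_j-b_{j+1})\pi_j .
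\]
Because of the component $\pi_0$, Assumptions (K), (E) and (R) hold, with $\tilde\epsilon_n^2=\epsilon_n^2=\log n/n$. By \eqref{eq:bad}, $Z_n\ge b_n/(ek)$. Only $\pi_0$ charges $\{P_1^\theta\in U\}$, so this set has posterior mass at most $ekZ_n^0/b_n\to0$.

\medskip\noindent\emph{Part b).}
Let the true process be $Y_t\equiv0$. Under the prior, let $\mu$ be uniform, let $f_i(0)=0$ for $i\ge2$, and let $f_1(0)=e^{-\kappa}$ for a variable $\kappa$ defined below. The likelihood is $k^{-1}Q_{11}^{n-1}e^{-n\kappa}$. For $k\ge2$ and $n\le k^2$, the prior mean of $Q_{11}^{n-1}$ is
\[
\prod_{t=0}^{n-2}\frac{\alpha_0+t}{k\alpha_0+t}\ge\exp\Bigl(-\sum_{t=0}^{n-2}\frac{k\alpha_0}{\alpha_0+t}\Bigr)\ge e^{-C'k\log k},
\]
where $C'$ depends only on $\alpha_0$.

Fix $k^*$ with $\omega(k^*)>0$, and put $m_0=k^*$ and $n_0=1$. Since (T) fails, $\limsup_{m\to\infty}m^{-2}\log\omega(m)=0$. We can therefore choose $m_j>m_{j-1}$ inductively so that
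\[
n_j:=\lfloor m_j^2/j\rfloor>n_{j-1},\qquad z_j:=\omega(m_j)\,m_j^{-1}e^{-1-C'm_j\log m_j}\ge j\,e^{-n_j/n_{j-1}} .
\]
Given $k=m_j$ with $j\ge1$, let $\kappa=1/n_j$. Given $k=k^*$, let $\kappa=1/n_j$ with probability $2^{-j}\min_{1\le i\le j}z_i$ for each $j\ge1$. In all remaining cases let $\kappa=1$. With the representation in which state $1$ is absorbing and emits $0$, we have $K(\theta)=\kappa-\log Q_{11}$. So (K) holds.

At time $n_j$, the value $k=m_j$ contributes at least $z_j$ to $Z_{n_j}$. The values $k<m_j$ contribute at most $e^{-n_j/n_{j-1}}+2^{1-j}z_j=o(z_j)$. Hence $\pi(k\ge m_j\mid Y_{1:n_j})\to1$.

Given $k$, the posterior law of $Q$ is the one in Lemma~\ref{lem:dir} for the constant path with $n_j-1$ transitions. By \eqref{eq:r}, $\mu_1^Q\le RW_1/\sum_iW_i$, and $R$ is bounded in probability by \eqref{eq:tight}. For $k\ge m_j$,
\[
\EE\frac{W_1}{\sum_iW_i}=\frac{n_j-1+k\alpha_0}{n_j-1+k^2\alpha_0}\le\frac1{j\alpha_0}+\frac1{m_j}.
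\]
Thus $P_1^\theta(\{0\})\le\mu_1^Q$ tends to zero in posterior probability along $(n_j)$, whereas $P_1^*(\{0\})=1$. \qed

\section{Other proofs}\label{app:B}

\subsection*{Proof of Theorem~\ref{th:comp}}

By linear independence, there are bounded measurable functions $\varphi_1,\dots,\varphi_k$ with $\int\varphi_jf_i^*\,d\lambda=\one_{i=j}$. For a parameter $\theta$ and a bounded $h$, put $O_{ij}=\int\varphi_jf_i\,d\lambda$ and $F(h)=\diag(\int hf_i\,d\lambda)$. Define
\begin{align*}
S&=\bigl(P_2^\theta(\varphi_i\otimes\varphi_j)\bigr)_{ij}=O^{\top}\diag(\mu^Q)\,QO,\\
T(h)&=\bigl(P_3^\theta(\varphi_i\otimes h\otimes\varphi_j)\bigr)_{ij}=O^{\top}\diag(\mu^Q)\,QF(h)QO .
\end{align*}
The true matrices $S^*=\diag(\mu^*)Q^*$ and $T^*(1)=S^*Q^*$ are invertible. For an HMM with fewer than $k$ states, $S$ has rank less than $k$. So $k_0=k$, (P1) holds, and Theorem~\ref{th:main} applies.

Let $\chi(h)=\|T(h)-T^*(h)\|$ and $\chi_0=\|S-S^*\|+\chi(1)+\sum_j\chi(\varphi_j)$. Suppose that $\chi_0$ is small. Then $T(1)$ is invertible with bounded inverse, and $H=QO(Q^*)^{-1}$ is invertible. Since
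\[
H^{-1}F(h)H=Q^*T(1)^{-1}T(h)(Q^*)^{-1},
\]
and the right-hand side equals $F^*(h)$ at the true parameter,
\[
\|H^{-1}F(h)H-F^*(h)\|\le C\bigl(\chi_0\|h\|_\infty+\chi(h)\bigr).
\]
Multiply the difference on the left by $H$ and read the entry $(i,\tau(i))$, where $\tau(i)$ maximizes $|H_{ij}|$ over $j$. Dividing by $|H_{i\tau(i)}|$ gives
\begin{equation}\label{eq:inv}
\Bigl|\int h\,(f_i-f^*_{\tau(i)})\,d\lambda\Bigr|\le C\bigl(\chi_0\|h\|_\infty+\chi(h)\bigr),
\end{equation}
with $\tau$ independent of $h$.

If some $j$ were not in the range of $\tau$, then \eqref{eq:inv} with $h=\varphi_j$ would bound column $j$ of $O$, and hence of $S$, by $C\chi_0$. This is impossible for small $\chi_0$, because $S^*$ is invertible. So $\tau$ is a permutation, and after relabelling it is the identity. Then $\|O-I\|\le C\chi_0$, which gives $\|\diag(\mu^Q)Q-S^*\|\le C\chi_0$. Summing each row and using $\min_i\mu_i^*>0$, we get $\|Q-Q^*\|\le C\chi_0$.

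Part a) follows from this bound, \eqref{eq:inv} and Theorem~\ref{th:main}~a). Finally, $\chi_0\le CD_3(\theta)$ and $\chi(h)\le C\|h\|_\infty D_3(\theta)$. Taking the supremum over $\|h\|_\infty\le1$ in \eqref{eq:inv} gives $\bar d(\theta,\theta^*)\le CD_3(\theta)$ when $D_3(\theta)$ is small. Parts b) and c) follow. \qed

\subsection*{Proofs of Propositions~\ref{prop:iid} and~\ref{prop:par}}

Extend the representation with $k_0$ states to $k$ states by adding states of $\mu^*$-mass zero. Their emission densities do not enter $K$ or $V$. For small $\epsilon$, the event $\|Q-Q^*\|\le\epsilon^2$ has Dirichlet probability at least $\epsilon^C$. On this event, $|\log(Q^*_{ij}/Q_{ij})|\le C\epsilon^2$ whenever $Q^*_{ij}>0$, so that
\[
K(\theta)\le C\epsilon^2+\max_{i\le k_0}KL(f_i^*,f_i),\qquad
V(\theta)\le C\epsilon^4+2\max_{i\le k_0}\int f_i^*\log^2(f_i^*/f_i)\,d\lambda .
\]
By independence, this gives (K) in a). It also gives the prior mass condition in c), because $\log(1/\tilde\epsilon_n)\le\log n\le n\tilde\epsilon_n^2$ for large $n$. For the sieves in b) and c), take the $k$-fold product of the sieves for $\pi_g$. This multiplies the entropy and the mass of the complement by at most $k$. In b), apply the assumption with $\delta/k$; in c), take $L$ large. This proves Proposition~\ref{prop:iid}.

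For Proposition~\ref{prop:par}, choose $k^*\ge k_0$ with $\pi(k=k^*)>0$. The same argument gives the prior mass condition with $\tilde\epsilon_n^2\asymp\log n/n$. Let $\cF_n$ consist of all vectors $(g_{\gamma_1},\dots,g_{\gamma_k})$ with $k\le k_n$. Its entropy at scale $\epsilon_n$ is $O(k_n\log n)$. Take $k_n$ constant in the first case and a large multiple of $\log n$ in the second. Then (R) holds with $n\epsilon_n^2\asymp k_n^2\log n$. \qed

\subsection*{Proof of Proposition~\ref{prop:erg}}

Since $\cY^l$ is finite, it suffices to prove the conclusion of Theorem~\ref{th:main}~a). Under (P2), its proof uses the true law only through the first claim of Lemma~\ref{lem:Z} and through \eqref{eq:G}. We establish substitutes for both.

Let $H_*$ be the entropy rate of the process and let $\epsilon>0$. There are $s\ge1$ and a positive kernel $q(y\mid z)$, $z\in\cY^s$, with $\EE^*[-\log q(Y_{s+1}\mid Y_{1:s})]<H_*+\epsilon$. Choose $k\ge|\cY|^s$ with positive prior mass, and label $|\cY|^s$ of the states by the words $z$. The parameters satisfying
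\[
Q_{z,(z_{2:s},y)}>e^{-\epsilon}q(y\mid z),\qquad f_z(z_s)>e^{-\epsilon}\qquad\text{for all }z,y
\]
form a nonempty open set, which has positive prior mass. In their likelihood, keep only the path $X_t=Y_{t-s+1:t}$, with a fixed symbol at nonpositive times. The ergodic theorem gives
\[
\liminf_n n^{-1}\log\int p_n^{\theta,\mu}(Y_{1:n})\,d\pi\ge-H_*-3\epsilon\qquad\text{a.s.}
\]
By the Shannon--McMillan--Breiman theorem, $n^{-1}\log p_n^*(Y_{1:n})\to-H_*$ almost surely. As $\epsilon$ is arbitrary, the first claim of Lemma~\ref{lem:Z} holds.

Next fix $h:\cY^l\to[0,1]$ and $\delta\in(0,1)$. Put $\xi_t=h_t-P_l^*h$ and $\bar\xi_t=L^{-1}\sum_{j=0}^{L-1}\xi_{t+j}$. By the $L_1$ ergodic theorem we can choose $L$ with $\EE^*|\bar\xi_1|<\delta$. Almost surely, for all large $n$ and all $I\subset[m]$,
\[
\Bigl|\sum_{t\in I}\xi_t\Bigr|\le\sum_{t\le n}|\bar\xi_t|+2LJ(I)\le n\delta+2\sqrt{nL^2J(I)} .
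\]
This is \eqref{eq:G} for $\cH=\{h\}$, with $C=2$ and $\Lambda=L^2$. Steps 2 and 4 of Proposition~\ref{prop:key} use only that $\Lambda\ge1$, and they give a constant $M$ depending only on $a$, $l$ and $\eta$. The proof of Theorem~\ref{th:main}~a) now applies. \qed

\end{document}
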